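\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\sc Proof}.}{\hfill$\square$\bigskip}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OP}{\mathrm{OP}^*}
\newcommand{\len}{\mathrm{len}}

\title{The directed Oberwolfach problem with cycles\\ of average length at least 50}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The directed Oberwolfach problem has been solved for tables of equal length and for two tables. We solve it for any number of tables of any lengths, provided that the average length is at least 50. That is, we prove that the complete symmetric digraph $K_n^*$ can be decomposed into copies of any directed 2-factor with at most $n/50$ cycles. For $c$ tables, this leaves only the orders below $50c$.
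\end{abstract}

\section{Introduction}

This paper concerns the directed Oberwolfach problem with tables of varying lengths. Here $n$ guests dine on $n-1$ evenings at round tables with $m_1,\ldots,m_c$ seats, and every guest must have each of the others as right-hand neighbour on exactly one evening.

A \emph{type} is a list $F=[m_1,\ldots,m_c]$ of integers $m_i\geqslant2$, and its \emph{order} is $|F|=m_1+\cdots+m_c$. We identify $F$ with the disjoint union of directed cycles of these lengths. An \emph{$F$-factor} of a digraph is a spanning copy of $F$, and an \emph{$F$-factorization} is a partition of the arc set into $F$-factors.

\begin{prob}\label{prob:main}
Given a type $F$ of order $n$, decide whether the complete symmetric digraph $K_n^*$ admits an $F$-factorization.
\end{prob}

We write $\OP(F)$ for this problem, which was introduced by Burgess and \v{S}ajna \cite{BurSaj}. For tables of equal length, they reduced the cases then open to $\OP([m,m])$ with $m$ odd. Burgess, Franceti\'c and \v{S}ajna \cite{BurFranSaj} solved these for $5\leqslant m\leqslant49$, and Lacaze-Masmonteil \cite{Lac} solved them for all odd $m\geqslant 5$. It follows that $[4]$, $[6]$ and $[3,3]$ are the only uniform types without a solution.

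Less is known for unequal lengths. Kadri and \v{S}ajna \cite{KadSaj} showed how to extend a solution by one sufficiently long cycle, or by sufficiently many 2-cycles. Their work and that of Horsley and Lacaze-Masmonteil \cite{HorLac} settled the case of two tables. The case of one table goes back to Walecki and to Tillson \cite{Til}.

\begin{theorem}{\rm\cite{HorLac,KadSaj,Lac,Til}}\label{thm:two}
If $F$ has one or two cycles, then $\OP(F)$ has a solution unless $F$ is $[4]$, $[6]$ or $[3,3]$.
\end{theorem}

Burgess, Danziger and Lacaze-Masmonteil \cite{BurDanLac} settled the types of order $2\pmod 4$ in which all lengths are even. Their paper also surveys the other known cases, which include all orders up to 17. Glock et al.\ \cite{Glock} solved the undirected problem for all sufficiently large orders, and Keevash and Staden \cite{KeeSta} proved a generalization that has a version for dense digraphs. These two results give no explicit bound on the order. To our knowledge, no such bound has been published for Problem~\ref{prob:main} even when there are only three tables.

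Our main result is the following.

\begin{theorem}\label{thm:main}
Let $F$ be a type of order $n$ with $c$ cycles. If $n\geqslant50c$, then $K_n^*$ admits an $F$-factorization.
\end{theorem}

The cases first solved in \cite{Lac} are those of two equal odd tables of length greater than 50. Theorem~\ref{thm:main} shows that neither the number of tables nor their equality matters, and that the bound on the lengths need only hold on average. In particular, tables of lengths 2 and 3 are allowed, and $n$ may have either parity. One expects $[4]$, $[6]$ and $[3,3]$ to be the only types without a solution. We do not prove this: Problem~\ref{prob:main} is not settled here for $n<50c$.

The paper is organized as follows. Section~2 contains definitions and tools. In Section~3, we extend a solution of order $s$ by an arbitrary directed 2-factor whose order is roughly between $s$ and $2s$. In Section~4, we give a direct construction for certain types with very long cycles. In Section~5, we combine the two constructions in an induction whose base is Theorem~\ref{thm:two}.

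\section{Preliminaries}

We write $K_X^*$ for the complete symmetric digraph on a set $X$. A directed path, or \emph{dipath}, runs from its \emph{source} to its \emph{terminal}. The length $\len(P)$ of a dipath $P$ is its number of arcs, and $P$ is \emph{trivial} if it is a single vertex. Disjoint means vertex-disjoint. An arc $(x,y)$ on $\ZZ_k$ has \emph{difference} $y-x$, and $P+g$ is the translate of $P$ by $g$. The circulant graph $X(k,C)$ has vertex set $\ZZ_k$ and edges $\{x,x+d\}$ for $d\in C$. Permutations are composed from right to left.

We use the following known results.

\begin{theorem}\label{thm:tools}
\begin{enumerate}[(i)]
\item {\rm(K\"onig)} A regular bipartite graph decomposes into perfect matchings.
\item {\rm\cite{Gho}} A digraph on $k$ vertices with all indegrees and outdegrees at least $k/2$ has a directed Hamiltonian cycle.
\item {\rm\cite{SauSpe}} If two graphs on $k$ vertices have maximum degrees $\Delta_1,\Delta_2$ with $2\Delta_1\Delta_2<k$, then $K_k$ contains edge-disjoint copies of them.
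\item {\rm\cite{BerFavMah}} A connected 4-regular circulant decomposes into two Hamiltonian cycles.
\item {\rm(\cite{BrySch}, see also \cite{ABHMS})} If $m,m'\geqslant9$, then $X(m+m',\{1,2,3,4\})$ decomposes into four 2-factors, each consisting of an $m$-cycle and an $m'$-cycle.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:match}
A bipartite graph with parts $A$ and $B$, where $|A|\leqslant|B|$, has a matching covering $A$ if
\begin{enumerate}[(i)]
\item each vertex of $A$ has at most $|B|-|A|$ non-neighbours in $B$, or
\item each vertex has at most $|B|/2$ non-neighbours in the other part.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), choose the matching greedily. If Hall's condition fails, then there are non-empty sets $A'\subseteq A$ and $B'\subseteq B$ with no edge between them and $|A'|+|B'|>|B|$. This is impossible in case (ii).
\end{proof}

Let $z_i=(-1)^{i+1}\lceil i/2\rceil$, so that $z_0,z_1,z_2,z_3,\ldots$ is Walecki's sequence $0,1,-1,2,\ldots$ and $z_i-z_{i-1}=(-1)^{i+1}i$. Define a directed walk on $\ZZ_k$ by
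\[
W_k=\begin{cases}
z_0,z_1,\ldots,z_{k-1}&\text{if $k$ is even},\\
z_0,\ldots,z_{h-1},\ z_{h-1}+h,\ldots,z_0+h,\ z_0&\text{if $k=2h+1$}.
\end{cases}
\]
The first is a dipath. The second is a directed cycle, of the kind studied in \cite{FGM}. In both cases $W_k$ has exactly one arc of each non-zero difference. For $k\geqslant9$ it begins with $0,1,-1,2$. The next lemma is immediate.

\begin{lemma}\label{lem:walk}
Cut $W_k$ into an even number of consecutive pieces of positive length. Then each piece is a dipath, the odd-numbered pieces are pairwise disjoint, and so are the even-numbered pieces.
\end{lemma}

\begin{definition}\rm
A \emph{layout} of a type $F$ is a set $S$ of pairwise non-adjacent vertices of $F$ that meets every cycle. The dipaths that form $F-S$ are its \emph{segments}.
\end{definition}

Each vertex of $S$ is followed by one segment. Thus $|F|=2j+a$ if there are $j$ segments of total length $a$. An $m$-cycle can be given segments of any lengths $\kappa_1,\ldots,\kappa_j\geqslant0$ with $\sum(\kappa_i+2)=m$.

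\begin{lemma}\label{lem:layout}
Let $p\geqslant1$ and $b\geqslant0$. Let $F$ have at most $b$ cycles of length 2 and at most $p$ other cycles, and let $|F|\geqslant7(p+b)$. If $|F|=2j+a$ with $j\geqslant p+b$ and $a\geqslant p$, then $F$ has a layout with $j$ segments, exactly $p$ of which are non-trivial.
\end{lemma}

\begin{proof}
Each 2-cycle takes one trivial segment, so we may delete the 2-cycles and assume that $b=0$. For each length $m_i$, let $\kappa_i^-$ be the largest and $\kappa_i^+$ the smallest integer of the same parity as $m_i$ such that $3\kappa_i^-\leqslant m_i\leqslant3\kappa_i^+$. Then $\kappa_i^-\geqslant\max\{0,(m_i-4)/3\}$ and $\kappa_i^+\leqslant m_i-2$.

Start with $\kappa_i\in\{0,1\}$ of the same parity as $m_i$. The sum of the $\kappa_i$ is at most $a$ and has the parity of $a$. Increase the $\kappa_i$ in steps of 2, in three phases: first until all equal $\kappa_i^-$, then until all equal $\kappa_i^+$, and then until all equal $m_i-2$. Stop when the sum is $a$. This happens because $\sum(m_i-2)\geqslant|F|-2p\geqslant a$.

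Give the $i$th cycle $j_i=(m_i-\kappa_i)/2$ segments of total length $\kappa_i$. The number of non-trivial ones can be any integer from $\min\{1,\kappa_i\}$ to $\min\{j_i,\kappa_i\}$. The lower limits sum to at most $p$. The upper limits sum to $a$ if we stopped in the first phase, and to $j$ if we stopped in the third. If we stopped in the second, each upper limit is at least $\kappa_i^-$, because $m_i\geqslant3\kappa_i^-+2$ whenever $\kappa_i^+\neq\kappa_i^-$. They then sum to at least $(|F|-4p)/3$. In each case the sum is at least $p$.
\end{proof}

\begin{definition}\rm
An \emph{array on $T$} is a rectangular array of dipaths of $K_T^*$ in which no arc occurs twice and the dipaths in each row are pairwise disjoint. A row \emph{covers} the vertices of its dipaths, and the array is \emph{full} if every row covers $T$. A column is \emph{regular} if each vertex of $T$ occurs in it exactly once as a source and exactly once as a terminal.
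\end{definition}

Suppose that the columns of a full array on $T$ are indexed by a set $S$ disjoint from $T$, and let $\pi$ be a permutation of $S$. The \emph{$\pi$-closure} of a row is obtained by adding, for each $x\in S$, an arc from $x$ to the source of the dipath in column $x$, and an arc from its terminal to $\pi(x)$. This is a directed 2-factor on $S\cup T$. A cycle $O$ of $\pi$ yields a directed cycle whose length is $2|O|$ plus the total length of the row's dipaths in the columns of $O$.

\begin{lemma}\label{lem:array}
Let $S$ be a layout of $F$, and let $T$ be a set of $|F|-|S|$ further vertices. Suppose that an array on $T$ has one regular column for each non-trivial segment, and possibly for some of the trivial ones, and that each dipath has the length of the corresponding segment. Suppose also that all vertices of $T$ are covered by equally many rows. Then the rows extend to $|T|$ copies of $F$, in which the dipaths play the roles of their segments. These copies partition the arcs of the array together with all arcs between $S$ and $T$.
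\end{lemma}

\begin{proof}
The array has $|T|$ rows. If it has $k$ columns, then each row misses $|S|-k$ vertices, so each vertex is missed by $|S|-k$ rows. By K\"onig's theorem, we can make the array full by adding $|S|-k$ regular columns of trivial dipaths, one for each remaining segment. Index each column by the vertex of $S$ that precedes its segment, and let $\pi(x)$ be the vertex of $S$ that comes next after $x$ in $F$. The $\pi$-closures of the rows are copies of $F$. Since all columns are regular, they use each arc between $S$ and $T$ exactly once.
\end{proof}

\section{Decomposition of $K_n^*$ from a smaller solution}

Our first construction follows the plan of Kadri and \v{S}ajna \cite[Proposition~5.1]{KadSaj}. They place a known solution on a set $S$ and use the vertices of $S$ as fixed points while the remaining vertices rotate. We split the remaining vertices into two sets $Z$ and $U$ of different sizes, which rotate separately. The set $U$ also serves as a second set of fixed points, and this allows the added cycles to be arbitrary.

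\begin{prop}\label{prop:ext}
Let $F$ be a type with $c$ cycles and order $n\geqslant13(c+1)$. Let $F_1$ consist of some of the cycles of $F$, and suppose that
\[
\frac{n+c+3}{3}\leqslant|F_1|\leqslant\frac{n-c-1}{2}.
\]
If $\OP(F_1)$ has a solution, then so does $\OP(F)$.
\end{prop}

\begin{proof}
Let $F_2$ consist of the other cycles, and put
\[
s=|F_1|,\quad d=n-2s,\quad N=s-1,\quad u=d+1,\quad e=N-u=3s-n-2.
\]
Then $d,e\geqslant c+1$ and $|F_2|=N+u=2u+e\geqslant7(c+1)$. Take the vertex set to be the disjoint union of an $s$-set $S$, a copy $Z$ of $\ZZ_N$, and a copy $U$ of $\ZZ_u$.

Let $b$ be the number of 2-cycles of $F$, and let $p$ be the even member of $\{c-b,c-b+1\}$. Then $p\geqslant2$ and $p+b\leqslant c+1$. By Lemma~\ref{lem:layout}, the type $F$ has a layout with $s$ segments, and $F_2$ has a layout with $u$ segments, each with exactly $p$ non-trivial segments. Their total lengths are $d$ and $e$, respectively. Since $d+e=N-1$ and $d=u-1$, we can cut
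\[
W_N=P_1Q_1P_2Q_2\cdots P_pQ_p\qquad\text{and}\qquad W_u=R_1R_2\cdots R_p
\]
so that $P_i$ and $R_i$ have the length of the $i$th non-trivial segment of $F$, and $Q_i$ has the length of the $i$th non-trivial segment of $F_2$. Lemma~\ref{lem:walk} shows that each row below consists of disjoint dipaths.

First apply Lemma~\ref{lem:array} to the array on $Z$ with rows $(Q_1+g,\ldots,Q_p+g)$ for $g\in Z$, identifying the layout of $F_2$ with $U$. We obtain $N$ copies of $F_2$. They partition the arcs between $U$ and $Z$ together with the arcs of $K_Z^*$ whose differences occur on the $Q_i$. Pair them with the $N$ factors of an $F_1$-factorization of $K_S^*$ to obtain $N$ copies of $F$.

Next choose a $u$-subset $G$ of $Z$ and a bijection $g\mapsto g'$ from $G$ to $U$. Form an array on $Z\cup U$ with columns $1,\ldots,p$ and the following $N+u$ rows.
\begin{equation}\label{eq:rows}
\begin{array}{l|cc}
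\text{row}&\text{column $i$, $i$ odd}&\text{column $i$, $i$ even}\\ \hline
A_g\ \ (g\in Z\setminus G)&P_i+g&P_i+g\\
A_g\ \ (g\in G)&P_i+g&R_i+g'\\
B_g\ \ (g\in G)&R_i+g'&P_i+g
\end{array}
\end{equation}
Column $i$ contains each translate of $P_i$ and of $R_i$ once, so it is regular, and every vertex is covered by $d+p$ rows. Lemma~\ref{lem:array}, with the layout of $F$ identified with $S$, gives $N+u$ copies of $F$. They partition the arcs between $S$ and $Z\cup U$, the arcs of $K_U^*$, and the remaining arcs of $K_Z^*$.
\end{proof}

\section{Decomposition of $K_n^*$ with a split cycle}

If $F$ has very long cycles, then there may be no $F_1$ of the order required in Proposition~\ref{prop:ext}. In that case we divide one cycle between the two sides of the construction.

\begin{definition}\rm
Let $\ell\geqslant2$ and let $Y$ be a type, possibly empty. An \emph{$(\ell,Y)$-factor} is a spanning disjoint union of a dipath with $\ell$ vertices and a copy of $Y$. A decomposition of $K_X^*$ into $(\ell,Y)$-factors has $|X|$ members. Counting degrees shows that each vertex is the source of one of their dipaths and the terminal of one. The \emph{return permutation} of the decomposition maps the terminal of each dipath to its source.
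\end{definition}

To join these dipaths to the other side, we need to control the return permutation. The division of the differences in the next proof is similar to that in \cite[Section~6]{KadSaj}.

\begin{lemma}\label{lem:return}
Let $j\geqslant4$. Suppose that $Y=[t]$ with $t\geqslant2j+4$, or that $j=4$ and $Y=[m,m']$ with $9\leqslant m'\leqslant m\leqslant m'+8$. Let $X$ be a set of size $|Y|+2j$, and let $\theta$ be a permutation of $X$ with no fixed point and with at least $j$ cycles of length 2. Then $K_X^*$ has a decomposition into $(2j,Y)$-factors with return permutation $\theta$.
\end{lemma}

\begin{proof}
Put $t=|Y|$ and $h=\lfloor t/2\rfloor$. Let $X_0$ be the union of $j$ cycles of $\theta$ of length 2, and label it with $\ZZ_{2j}$ so that $\theta(x)=x+j$ on $X_0$. Label $X\setminus X_0$ with $\ZZ_t$ so that each cycle of $\theta$ occupies an interval and has the form $(a,a+2,a+4,\ldots,a+3,a+1)$.

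For each step $z\mapsto\theta(z)$ of size 2 in such a cycle, call the point between $z$ and $\theta(z)$ its \emph{centre}. The two remaining steps have size 1, one at each end of the interval, and we take the two endpoints as their centres. Every $x\in\ZZ_t$ is then the centre of exactly one step, and that step lies within $\{x-1,x,x+1\}$.

The graph $X(t,\{1,\ldots,j\})$ decomposes into $j$ undirected copies of $Y$. If $Y$ has two cycles, this is Theorem~\ref{thm:tools}(v). Otherwise apply Theorem~\ref{thm:tools}(iv) to pairs of consecutive differences, leaving difference 1 by itself if $j$ is odd. Direct each copy in both ways, and pair the results with the $2j$ translates of $W_{2j}$ on $X_0$. As $W_{2j}$ runs from $0$ to $j$, this gives $2j$ factors whose dipaths agree with $\theta$ on $X_0$.

For $j<i<t-j$, take the arc $(z_{i-1},z_i)$ on $\ZZ_t$, reversed if $t$ is odd and $i>h$. These arcs have each difference outside $\{0,\pm1,\ldots,\pm j\}$ exactly once. Let $\delta\in\{h,h+1\}$. Deleting the arc with $i=\delta$ leaves two disjoint dipaths $D_1$ and $D_2$, of lengths $\delta-j-1$ and $t-\delta-j-1$. They avoid $z_0,\ldots,z_3$ and $z_{t-4},\ldots,z_{t-1}$, that is, the vertices
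\[
-1,\ 0,\ 1,\ 2\qquad\text{and}\qquad h-1,\ h,\ h+1,\ h+2.
\]
Let $D_3$ be the arc between $-1$ and $\delta-1$ that has the same difference as the deleted arc.

We lay out the type $[2j+1]\cup Y$ with $2j+1$ segments. The $(2j+1)$-cycle receives one segment of length 1 and $j-1$ trivial segments. Let $*$ be a layout vertex between two of these trivial segments. The type $Y$ receives segments of lengths $\len(D_1)$ and $\len(D_2)$ and $j-1$ trivial segments. If $Y=[t]$, take $\delta=h$. If $Y=[m,m']$, then $h\leqslant m\leqslant h+4$, so we can choose $\delta$ and $k\in\{1,2,3\}$ with $m=\delta-3+2k$. The $m$-cycle then receives the segment of length $\len(D_1)$ and $k$ trivial segments.

For $g\in\ZZ_t$, let row $g$ consist of $D_1+g$, $D_2+g$, $D_3+g$ and the trivial dipaths $z$ and $\theta(z)$, where $z\mapsto\theta(z)$ is the step with centre $g+1$. These five dipaths are disjoint. Let $z$ and $\theta(z)$ correspond to the segments before and after $*$, respectively. Apply Lemma~\ref{lem:array} with $S=X_0\cup\{*\}$, and delete $*$. The resulting $t$ factors partition the remaining arcs of $K_X^*$, and their dipaths run from $\theta(z)$ to $z$.
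\end{proof}

From now on, the lengths in $F=[m_1,\ldots,m_c]$ are listed in non-increasing order, and $M_k=m_1+\cdots+m_k$.

\begin{prop}\label{prop:split}
Let $F$ have $c\geqslant3$ cycles and order $n\geqslant50c$, and let $p$ be the even member of $\{c,c+1\}$. Let $\lambda\leqslant p/2$ and $\ell\geqslant2$ be integers, and put
\[
Y=[m_1,\ldots,m_{\lambda-1}],\qquad N=|Y|+\ell,\qquad e=3N-n-1.
\]
Suppose that $M_\lambda\geqslant(n-c)/2$, that $2p-1\leqslant e\leqslant2c+25$, and that one of the following holds:
\begin{enumerate}[(a)]
\item $\lambda=1$ and $e\leqslant2p+1$;
\item $\lambda=2$, $\ell\geqslant8$ is even, and $m_1-\ell\geqslant2p+4c$;
\item $\lambda=3$, $\ell=8$, and $m_1-m_2\leqslant8$.
\end{enumerate}
Then $\OP(F)$ has a solution.
\end{prop}

\begin{proof}
Put $u=n-2N$, so that $u=N-e-1=(n-2e-2)/3$. We have $p\geqslant4$ and
\begin{gather}
4p\leqslant\frac{46c-52}{3}\leqslant u\leqslant\frac{n-4p}{3}\leqslant M_\lambda-5p,\qquad N\geqslant6p,\label{eq:u}\\
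m_1\geqslant\frac{n-c}{6}\geqslant5p+3,\qquad m_\lambda-\ell=M_\lambda-N\geqslant\frac{n-7c-52}{6}>6.\label{eq:m}
\end{gather}
Take the vertex set to be the disjoint union of a copy $Z$ of $\ZZ_N$, a copy $U$ of $\ZZ_u$, and a set $X=\{\hat x:x\in Z\}$. Permutations of $Z$ also act on $X$ in the obvious way.

\medskip\noindent{\bf Step 1: two layouts.}
We lay out $F$ as follows. If $k>\lambda$ and $m_k$ is odd, the $k$th cycle receives one segment of length 1. Let $q$ be the number of such $k$. The first cycle receives $p-\lambda-q\geqslant0$ segments of length 1. Each of the first $\lambda$ cycles receives one further non-trivial segment, which we call \emph{long}. All other segments are trivial, so exactly $p$ are non-trivial. We require at least $p$ trivial segments in the first cycle, and at least one in each of the cycles $2,\ldots,\lambda$. We also require the long segment of the first cycle to have length at least 4.

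Subject to parity, this segment can have any length from 4 to $m_1-2p-2-3(p-\lambda-q)$, which is at least 4 by \eqref{eq:m}. For $2\leqslant k\leqslant\lambda$, the long segment of the $k$th cycle can have any length from 1 to $m_k-4$, again subject to parity. Hence the total length of the segments can be any integer of the same parity as $n$ between $p+6$ and $M_\lambda-5p$. By \eqref{eq:u} we may take it to be $u$, and there are then $N$ segments. Number the non-trivial segments $1,\ldots,p$ so that the long segment of the $k$th cycle has number $2k-1$. All even-numbered segments have length 1.

The type $[m_\lambda-\ell-3,m_{\lambda+1},\ldots,m_c]$ has order $2(u-1)+e\geqslant n/2-3\geqslant7(p+c)$. By Lemma~\ref{lem:layout} with $b=c$, it has a layout with $u-1$ segments, $p$ of them non-trivial. Insert two consecutive trivial segments into its first cycle, and let $*$ be the layout vertex between them. This gives a layout of
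\[
F'=[m_\lambda-\ell+1,m_{\lambda+1},\ldots,m_c]
\]
with $u+1$ segments of total length $e$.

Cut $W_N=P_1Q_1\cdots P_pQ_p$ so that $P_i$ and $Q_i$ have the lengths of the $i$th non-trivial segments of $F$ and $F'$, respectively. Cut $W_u=R_1\cdots R_p$ so that
\[
\len(R_1)=\len(P_1)-1\qquad\text{and}\qquad\len(R_i)=\len(P_i)\ \text{ for } i>1.
\]
Let $a_i$ and $b_i$ be the source and terminal of $P_i$. Call these $2p$ distinct vertices \emph{special} and the other vertices of $Z$ \emph{ordinary}. Let $\tau$ be the permutation $(a_1\,b_1)\cdots(a_p\,b_p)$ of $Z$. The dipaths $P_i$ miss $N-u-p=e+1-p\geqslant p$ vertices of $Z$. Fix $p$ of these, say $v_1,\ldots,v_p$.

\medskip\noindent{\bf Step 2: the first $N+u-1$ factors.}
We shall use the rows \eqref{eq:rows} without $A_0$. Each of the $u$ rows $B_g$ is now one arc short, and we make up for this with the $u$ arcs of $P_1,\ldots,P_p$.

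Let $E=P_2\cup P_4\cup\cdots\cup P_p$, which has $p$ vertices. We assign distinct non-zero elements $g(\alpha)\in Z$ to the arcs $\alpha$ of $P_1,\ldots,P_p$ so that $\alpha$ is disjoint from $E+g(\alpha)$. We begin with the single arc of $P_2$ and choose its element $g_0$ so that $E+g_0$ also avoids $v_1,v_3,\ldots,v_{2\lambda-1}$. This excludes at most $5p<N-1$ values. Each other arc excludes at most $2p$ values, and each value is excluded by at most $2p$ arcs. So Lemma~\ref{lem:match}(ii) completes the assignment.

Let $G$ be the set of the $u$ assigned elements, and choose a bijection $g\mapsto g'$ from $G$ to $U$. Form the rows \eqref{eq:rows} and delete $A_0$. Add columns $1',\ldots,p'$, and put each arc $\alpha$ of $P_i$ in row $B_{g(\alpha)}$ and column $i'$. We fill the empty cells with trivial dipaths, one column at a time, beginning with the columns $i'$ for which segment $i$ is long. Column $i'$ is filled in three stages.

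\begin{enumerate}[(1)]
\item The $u-\len(P_i)$ rows $B_g$ with an empty cell in column $i'$ receive distinct vertices of $Z\setminus V(P_i)$, one of which is $v_i$. There are exactly $e$ more vertices than rows. Each of these rows covers at most $2p$ vertices of $Z$, and each of these vertices is covered by at most $2p$ rows $B_g$.

If segment $i$ is long, give $v_i$ to $B_{g_0}$. At this point each row $B_g$ covers at most $p+2+(\lambda-1)\leqslant2p-1\leqslant e$ vertices of $Z$ outside column $i'$, so Lemma~\ref{lem:match}(i) applies to the remaining rows and vertices. Otherwise $\len(P_i)=1$. Give $v_i$ to one of the $u-1>2p$ rows that does not yet cover it, and apply Lemma~\ref{lem:match}(ii), using $N-3\geqslant4p$.

\item Put each of the $e$ unused vertices $z$ of $Z\setminus V(P_i)$ in the row $A_g$ with $g=z-v_i$. This row exists because $z\neq v_i$. It does not yet cover $z$, since each vertex of $Z$ that it covers lies on some $P_k+g$ or equals $v_k+g$ for some $k\neq i$.

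\item The other $N-1-e=u$ rows $A_g$ receive the vertices of $U$. Each row $A_g$ covers at most $2p$ vertices of $U$, and each vertex of $U$ is covered by at most $2p$ rows $A_g$. Since $u\geqslant4p$, Lemma~\ref{lem:match}(ii) applies.
\end{enumerate}

Every row now covers $u+2p$ vertices. A vertex of $U$ is covered $u-1+p$ times in the unprimed columns and $p$ times in the primed ones. A vertex of $Z$ is covered $u+p$ times in the unprimed columns, or once less if it lies on some $P_i$. It is covered $p$ times in the primed columns, or once more if it is an internal vertex of some $P_i$. Thus the ordinary vertices are covered by $u+2p$ rows, and all other vertices of $Z\cup U$ by $u+2p-1$ rows.

Join each row to the vertices of $Z\cup U$ that it misses, and join one auxiliary row to the ordinary vertices. This bipartite graph is $(N-2p)$-regular. By K\"onig's theorem, the array can be made full by adding $N-2p$ columns of trivial dipaths. Each new column omits exactly one vertex, and each ordinary vertex is omitted by exactly one new column.

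Column $i$ has every vertex except $a_i$ once as a source, and every vertex except $b_i$ once as a terminal. The same holds for column $i'$ with $a_i$ and $b_i$ exchanged. We may therefore index all $N$ columns by $X$ so that column $\hat x$ omits the source $x$ and the terminal $\tau(x)$.

Call a permutation $\pi$ of $Z$ \emph{admissible} if its cycles can be listed as $O_1,\ldots,O_c$ so that
\begin{itemize}
\item $|O_k|$ is the number of segments in the $k$th cycle of $F$;
\item $a_i\in O_k$ whenever segment $i$ lies in the $k$th cycle of $F$;
\item $b_1,\ldots,b_p\in O_1$.
\end{itemize}
Such permutations exist because the first cycle has at least $p$ trivial segments. If $\pi$ is admissible, then the $\pi$-closure of each row is an $F$-factor. For a row $B_g$, this holds because the missing arc in column 1 and the additional arc in a primed column both affect the cycle given by $O_1$.

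These $N+u-1$ factors are arc-disjoint. The arcs that they leave unused are those of $K_X^*$, those between $U$ and $Z$, those of $K_Z^*$ whose differences occur on the $Q_i$, and
\begin{equation}\label{eq:links}
(\hat x,x)\quad\text{and}\quad\bigl(x,\widehat{\pi\tau(x)}\bigr)\qquad\text{for }x\in Z.
\end{equation}

\medskip\noindent{\bf Step 3: the last $N$ factors.}
In Step 4 we find an admissible $\pi$ and a permutation $\psi$ of $Z$ without fixed points such that:
\begin{enumerate}[label=\textbf{C\arabic*.}]
\item There is a bijection $z\mapsto g_z$ of $Z$ such that neither $z$ nor $\psi(z)$ lies on any $Q_i+g_z$.
\item $K_X^*$ has a decomposition into $(\ell,Y)$-factors with return permutation $\theta=\pi\tau\psi$.
\end{enumerate}
Given these, form an array on $Z$ with rows $(Q_1+g_z,\ldots,Q_p+g_z,z,\psi(z))$. Let $z$ and $\psi(z)$ correspond to the segments of $F'$ after and before $*$, respectively. Apply Lemma~\ref{lem:array} with $S=U\cup\{*\}$, and delete $*$. For each $z\in Z$, we obtain a spanning subdigraph on $Z\cup U$. It consists of directed cycles of lengths $m_{\lambda+1},\ldots,m_c$ and a dipath from $z$ to $\psi(z)$ with $m_\lambda-\ell$ vertices.

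Add the $(\ell,Y)$-factor whose dipath runs from $\widehat{\theta(z)}$ to $\hat z$, and the arcs $(\hat z,z)$ and $(\psi(z),\widehat{\theta(z)})$. The two dipaths close up into a directed $m_\lambda$-cycle, so we have an $F$-factor. Since $\theta=\pi\tau\psi$, the added arcs run through \eqref{eq:links} as $z$ varies. Hence these $N$ factors partition the unused arcs.

\medskip\noindent{\bf Step 4: the choice of $\pi$ and $\psi$.}

\smallskip\noindent\emph{Case (a).} Here $Y$ is empty and $\ell=N$. Let $\pi$ be any admissible permutation. Deleting a vertex from a solution of $\OP([N+1])$ gives a decomposition of $K_X^*$ into Hamiltonian dipaths. Its return permutation $\theta$ has no fixed point. The graphs with edges $\{z,\theta(z)\}$ and with edges $\{z,\pi\tau(z)\}$, ignoring loops, have maximum degree at most 2. By Theorem~\ref{thm:tools}(iii), we can relabel $X$ so that $\theta(z)\neq\pi\tau(z)$ for all $z$. Then $\psi=\tau\pi^{-1}\theta$ has no fixed point, and C2 holds.

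The $Q_i$ have $e+p$ vertices in total. So in C1 each $z$ excludes at most $2(e+p)$ values of $g_z$, and each value is excluded by at most $2(e+p)$ vertices $z$. The inequality $N\geqslant4(e+p)$ is equivalent to $n\geqslant11e+12p-1$. It holds because
\[
11e+12p-1\leqslant34p+10\leqslant34c+44\leqslant50c.
\]
Thus C1 follows from Lemma~\ref{lem:match}(ii).

\smallskip\noindent\emph{Cases (b) and (c).} Take $\psi(z)=z+1$ and $g_z=z-1$. Since $\len(P_1)\geqslant4$, the vertices 1 and 2 are internal vertices of $P_1$ and lie on no $Q_i$. Hence C1 holds. By Lemma~\ref{lem:return}, it remains to find an admissible $\pi$ for which $\theta=\pi\tau\psi$ has no fixed point and has at least $\ell/2$ cycles of length 2. We use the inequality
\begin{equation}\label{eq:room}
N-2\ell\geqslant2p+4c.
\end{equation}
It is assumed in (b), and it follows from $N\geqslant n/3$ in (c).

The ordinary vertices form at most $2p$ intervals of $\ZZ_N$, so they contain at least $(N-4p)/2\geqslant\ell$ disjoint pairs $\{x,x+1\}$. Choose $\ell$ such pairs and group them two by two. For each group $\{x,x+1\},\{y,y+1\}$, we require $\pi(x+1)=y$ and $\pi(y+1)=x$, which makes $(x\ y)$ a cycle of $\theta$. Viewing $\pi$ as a digraph with loops allowed, we have $\ell$ pairwise disjoint \emph{required} arcs.

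The permutation $\theta$ has no fixed point precisely when $\pi$ avoids the \emph{forbidden} arcs $(\tau(z+1),z)$. Each vertex is the tail of one forbidden arc and the head of one, and no required arc is forbidden.

First we construct the cycles $O_k$ with $|O_k|\leqslant3$. As $|O_1|>p$, each of them has at most one special vertex. We draw their other vertices from the ordinary vertices that are on no required arc. By \eqref{eq:room}, there are at least $4c$ of these. If $|O_k|=1$, then its vertex is either ordinary or is some $a_i$ with $\len(P_i)=1$. A loop at an ordinary vertex is not forbidden. A loop at such an $a_i$ is forbidden only if $b_i=a_i+1$, and this is impossible because difference 1 occurs on $P_1$. If $|O_k|\in\{2,3\}$, start with the special vertex, if any, and choose the others one at a time. Each choice must avoid at most two vertices, as well as fewer than $3c$ vertices used earlier, so it can be made.

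Now consider a cycle $O_k$ of length $h\geqslant4$ that is to have $\mu$ special vertices. We allow it up to $\max\{0,\lceil(h-\mu-4)/2\rceil\}$ required arcs. By \eqref{eq:room}, these allowances sum to at least $(N-2p-4c)/2\geqslant\ell$. Distribute the required arcs accordingly, and then distribute the remaining ordinary vertices. After its required arcs are contracted, the vertex set of $O_k$ has some size $h'\geqslant4$. The non-forbidden arcs on it form a digraph with all indegrees and outdegrees at least $h'-2\geqslant h'/2$. Theorem~\ref{thm:tools}(ii) gives the cycle $O_k$. This completes the construction of $\pi$.
\end{proof}

\section{Proof of the main result}

It remains to show that one of the two constructions always applies. We restate the theorem.

\medskip\noindent{\bf Theorem \ref{thm:main}.} \emph{Let $F$ be a type of order $n$ with $c$ cycles. If $n\geqslant50c$, then $K_n^*$ admits an $F$-factorization.}

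\medskip
\begin{proof}
We use induction on $c$. Theorem~\ref{thm:two} covers $c\leqslant2$, so let $c\geqslant3$, and let $p$ be the even member of $\{c,c+1\}$. Put
\[
L=\frac{n+c+3}{3},\qquad H=\frac{n-c-1}{2},\qquad w=H-L=\frac{n-5c-9}{6},
\]
and note that $3w\geqslant L$. Call a collection of cycles of $F$ \emph{good} if its order lies in $[L,H]$ and its average length is at least 50. If there is a good collection, then we are done by the induction hypothesis and Proposition~\ref{prop:ext}.

Since $M_k\geqslant50k$ for every $k$, we may assume that no $M_k$ lies in $[L,H]$. Let $\lambda$ be the least index with $M_\lambda>H$. Then $M_{\lambda-1}<L$, so
\begin{equation}\label{eq:jump}
M_\lambda\geqslant\frac{n-c}{2},\qquad3M_{\lambda-1}\leqslant n+c+2,\qquad m_\lambda>w.
\end{equation}
As $3w\geqslant L$, we have $\lambda\leqslant3$.

\medskip\noindent{\bf Case 1:} $\lambda=1$. Apply Proposition~\ref{prop:split}(a) with $\ell=\lceil(n+2p)/3\rceil$.

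\medskip\noindent{\bf Case 2:} $\lambda=2$. Let $\ell$ be the least even integer such that $\ell\geqslant8$ and $3(m_1+\ell)\geqslant n+2p$. Define $N$ and $e$ as in Proposition~\ref{prop:split}, so that $e\geqslant2p-1$. By \eqref{eq:jump}, we have $m_1\geqslant(n-c)/4$.

If $\ell=8$, then $e\leqslant c+25$ by \eqref{eq:jump}, and $m_1-\ell\geqslant6c+2$. If $\ell>8$, then $3m_1<n+2p-24$. This forces $c\geqslant4$, because $c=3$ would give $p=4$ and $3m_1\geqslant n$. By the minimality of $\ell$, we have $e\leqslant2p+4$ and $3N\leqslant n+2c+7$. Hence
\[
m_1-\ell=2m_1-N\geqslant\frac{n-7c-14}{6}\geqslant6c+2.
\]
Since $6c+2\geqslant2p+4c$, Proposition~\ref{prop:split}(b) applies in both cases.

\medskip\noindent{\bf Case 3:} $\lambda=3$. As $3M_2\geqslant2M_3$, the inequalities \eqref{eq:jump} give
\begin{equation}\label{eq:M2}
n-c\leqslant3M_2\leqslant n+c+2.
\end{equation}
If $c\leqslant5$, then $n\leqslant\frac52M_2\leqslant\frac56(n+7)$, which is false. So $c\geqslant6$ and $p\geqslant6$. Let $r$ be the largest index with $M_2+m_r>H$, and put $\sigma=n-M_r$. Then $m_r>w$. Since $7w>n$, we have $3\leqslant r\leqslant6$.

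\smallskip\noindent\emph{Subcase 3.1: $r=3$, or $r\leqslant5$ and $c\geqslant9$.} Put $\Delta=L-M_2$. By \eqref{eq:M2},
\[
0<\Delta\leqslant\frac{2c+3}{3}\leqslant w\qquad\text{and}\qquad\sigma\geqslant n-\frac52M_2\geqslant\frac{n-5c-10}{6}\geqslant5\Delta.
\]
Let $i$ be the least index with $m_{r+1}+\cdots+m_{r+i}\geqslant\Delta$. We claim that the collection $[m_1,m_2,m_{r+1},\ldots,m_{r+i}]$ is good. Its order $s$ is at least $L$.

If $i=1$, then $s\leqslant H$ by the choice of $r$, and $i/(c-r)\leqslant2/r$ by the assumptions of this subcase. If $i\geqslant2$, then $m_{r+i}<\Delta$, so $s<L+\Delta\leqslant H$. Moreover,
\[
\frac{i-1}{c-r}\,\sigma\leqslant m_{r+1}+\cdots+m_{r+i-1}<\Delta\leqslant\frac{\sigma}{5},
\]
so again $i/(c-r)\leqslant2/5\leqslant2/r$. Since $M_r\geqslant rn/c$, in both cases we obtain
\[
s\geqslant\frac2rM_r+\frac{i}{c-r}(n-M_r)\geqslant\frac{(2+i)n}{c}\geqslant50(2+i).
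\]

\smallskip\noindent\emph{Subcase 3.2: $r=6$ and $c\geqslant9$.} If $\sigma\geqslant c+1$, then $[m_4,m_5,m_6]$ is good. Indeed, its order lies between $3w$ and $M_6/2\leqslant H$, and $w\geqslant50$.

Suppose that $\sigma\leqslant c$. We have $\sigma\geqslant2(c-6)$, so $\sigma\geqslant c-3$ and $2\sigma\geqslant c+3$. Let $F_1=[m_1,m_2,m_7,\ldots,m_c]$. It has $c-4$ cycles, and its order $s=M_2+\sigma$ satisfies
\[
L\leqslant\frac{n+2\sigma}{3}\leqslant s<L+c\leqslant H.
\]
Furthermore, $s\geqslant13(c-3)$ and
\[
s-2m_2\geqslant\sigma\geqslant c-3,\qquad3m_2>3w\geqslant\frac{n+7c}{3}>s+c-1.
\]
Thus Proposition~\ref{prop:ext} extends a solution of $\OP([m_2])$ to a solution of $\OP(F_1)$. A second application extends this to a solution of $\OP(F)$.

\smallskip\noindent\emph{Subcase 3.3: $r\geqslant4$ and $c\leqslant8$.} Suppose first that $m_1-m_2\leqslant8$, and take $\ell=8$. By \eqref{eq:M2} and since $p\leqslant8$, the number $e=3M_2+23-n$ satisfies $2p-1\leqslant23-c\leqslant e\leqslant c+25$. So Proposition~\ref{prop:split}(c) applies.

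Finally, suppose that $m_1-m_2\geqslant9$, so that $2m_2\leqslant M_2-9$. If $c=6$, then $n\leqslant M_2+4m_2\leqslant3M_2-18<n$, a contradiction. Hence $c\geqslant7$, and so $w\geqslant51$. The order of $[m_2,m_3,m_4]$ lies between $3w$ and $3m_2\leqslant(n+c-25)/2\leqslant H$. Therefore this collection is good.
\end{proof}

\end{document}
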